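\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Enum}{\textsc{Enum}}

\title{Enumerating Graphlets with One Search per Recursive Call}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-graphlet is a connected induced subgraph on $k$ vertices, and an edge $k$-graphlet is a connected subgraph with $k$ edges. Conte, Grossi, Kobayashi, Kurita, Rucci, Uno and Wasa showed that, in linear space and after linear preprocessing, the former can be listed in $O(k^2)$ amortized time, or $O(k)$ in bounded-degree graphs, and the latter in $O(k)$ amortized time.

We give a short proof of all these bounds from a single nine-line recursion. Each call runs one graph search that holds back one vertex and stops after collecting $k$ others. The search either finishes the subproblem or splits it into two non-empty parts. The proof needs no articulation points, no graph trimming, no push-out amortization, and no certificate maintained between calls.
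\end{abstract}

\section{Introduction}

Small connected subgraphs, known as graphlets, are a standard means of describing and comparing networks~\cite{PCJ04,Wer06}. Their order $k$ is usually tiny compared with the network, and even with its largest degree. One would therefore like to list them at a cost per graphlet that depends on $k$ only. We consider the two usual versions of this task for a graph $G$ with $n$ vertices, $m$ edges and maximum degree $\Delta$.

\begin{problem}[$k$-graphlets]\label{p:v}
List every set of $k$ vertices that induces a connected subgraph of $G$.
\end{problem}

\begin{problem}[Edge $k$-graphlets]\label{p:e}
List every set of $k$ edges that forms a connected subgraph of $G$.
\end{problem}

Let $N$ denote the number of solutions. The main result of Conte et al.~\cite{CGK24} is that, in $O(n+m)$ space, Problem~\ref{p:v} can be solved in total time
\[
O\bigl(n+m+k\min\{k,\Delta\}\cdot N\bigr)\ \subseteq\ O(n+m+k^2N),
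\]
and Problem~\ref{p:e} in total time $O(n+m+kN)$. We reprove both statements from scratch, for every $k$, as Theorems~\ref{t:v} and~\ref{t:e}. We also recover their extension to $k$-subtrees (Theorem~\ref{t:t}). Like the theorems of~\cite{CGK24}, ours concern total time; we do not discuss delay.

The idea is as follows. To list the solutions containing a connected set $S$, we want to branch on a neighbor $w$ of $S$ that some solution avoids. A search from $S$ that avoids $w$ tests this: it succeeds if it collects $k$ vertices. If it fails, then $w$ is \emph{mandatory}, meaning that it lies in every solution, and we add it to $S$. There may be about $k$ failures in a row, and starting a new search after each one would lose a factor of $k$.

We avoid this loss by \emph{choosing the next candidate outside the region already explored}. After a failure, $w$ is the only exit from that region. Hence every unexplored neighbor of the region together with $w$ is adjacent to $w$, and is a legitimate candidate. Since the search has not yet touched this candidate, it can simply continue. The whole sequence of tests costs as much as one.

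\subsection{Related Work}

Growing a connected set one neighbor at a time is the basis of Wernicke's ESU algorithm~\cite{Wer06}. Elbassioni~\cite{Elb15} solved Problem~\ref{p:v} with polynomial delay, and Komusiewicz and Sommer~\cite{KS21} with delay $O(k^2\Delta)$.

Conte et al.~\cite{CGK24} use separate arguments for the two problems. For vertices, they test two candidates and show that if both are mandatory then fewer than $2k$ vertices remain. In that case they switch to a second algorithm, based on block-cut trees. For edges, they trim each instance using distances and bridges, list the solutions containing ``far'' edges by shortest-path enumeration, branch on a ``non-heavy'' edge, and verify Uno's push-out condition~\cite{Uno15}. None of these steps is needed here. We do take from~\cite{CGK24} the notion of a mandatory vertex, the truncated search that tests it, the base case $|S|=k-1$, the reversed breadth-first order of the roots, and the observation that Problem~\ref{p:e} is Problem~\ref{p:v} on the line graph.

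The other closest work is that of Ferreira, Grossi and Rizzi~\cite{FGR11}, who list $k$-subtrees in $O(k)$ amortized time, and Ferreira's thesis~\cite[Chapter~4]{Fer13}. The thesis lists $k$-graphlets in time proportional to the input size plus the total number of edges in the graphlets. This already implies the time bound of Theorem~\ref{t:v}, and is finer when the graphlets are sparse. Both works use a truncated search tree as a certificate that a branch is non-empty, and choose the branching element with the help of the certificate. They also pay for expensive steps with lower bounds on the number of solutions. We owe these ideas to them. Their certificate is a dynamic data structure, updated and restored along the recursion, and its upkeep must be amortized. Our search is discarded at the end of each call and has a worst-case bound. For Problem~\ref{p:e}, no amortization remains beyond counting the nodes of a binary tree.

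\section{Preliminaries}

\subsection{Notation}

Graphs are simple and undirected. For a vertex set $S$ of a graph $H$, let $\partial S$ be the set of vertices outside $S$ that have a neighbor in $S$. We write $S+w$ for $S\cup\{w\}$, $S-w$ for $S\setminus\{w\}$, and $d_H(w)$ for the degree of $w$. A non-empty set $S$ is \emph{connected} if $H[S]$ is. We identify a graphlet with its vertex set, or its edge set in Problem~\ref{p:e}, and print its $k$ elements in $O(k)$ time.

We assume $k\ge2$, since $k=1$ is trivial. We also assume that $G$ is connected, since components can be processed separately.

Let $\Sol(H,S)$ be the family of connected $k$-sets of $H$ that contain $S$. We call $(H,S)$ an \emph{instance} if $S$ is connected, $|S|\le k-1$, and the component of $H$ containing $S$ has at least $k$ vertices. Every instance has a solution, obtained by adding neighbors to $S$ one at a time.

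\subsection{Binary partition}

A binary partition algorithm lists first the solutions that contain some element and then those that avoid it. Its calls form the \emph{recursion tree}. If every internal node has two children and every leaf prints a solution, then this tree has fewer than $2N$ nodes.

We keep one copy of the graph, as doubly linked adjacency lists with pointers between the two entries of each edge. Deleting an edge takes $O(1)$ time, and deleting a vertex $w$ takes $O(1+d_H(w))$ time. Deletions are recorded on a stack and undone in the same time when we backtrack.

\section{Enumeration of $k$-graphlets}

\subsection{The $k$-graphlets containing a given set}

Algorithm~1 lists $\Sol(H,S)$. The set $R$ is the region explored so far, and $w$ is the vertex held back.

\begin{center}
\begin{minipage}{0.92\textwidth}
\hrule\smallskip
\textbf{Algorithm 1.} $\Enum(H,S)$, for an instance $(H,S)$.
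\smallskip\hrule
\begin{tabbing}
99\quad\=\qquad\=\qquad\=\kill
1\>$R\gets S$\\
2\>\textbf{while} $|S|<k-1$ \textbf{do}\\
3\>\>\textbf{if} $\partial R=\emptyset$ \textbf{then} output $R$ and \textbf{return}\\
4\>\>choose $w\in\partial R$\\
5\>\>\textbf{while} $|R|<k$ and $\partial R$ contains some $u\ne w$ \textbf{do} $R\gets R+u$\\
6\>\>\textbf{if} $|R|=k$ \textbf{then}\\
7\>\>\>$\Enum(H,S+w)$;\quad $\Enum(H-w,S)$;\quad \textbf{return}\\
8\>\>$S\gets S+w$;\quad $R\gets R+w$\\
9\>output $S+u$ for every $u\in\partial S$
\end{tabbing}
\hrule
\end{minipage}
\end{center}

\begin{lemma}\label{l:correct}
On an instance $(H,S)$, Algorithm~1 outputs each member of $\Sol(H,S)$ exactly once, and nothing else. All its recursive calls are on instances, and there are fewer than $2|\Sol(H,S)|$ calls in total.
\end{lemma}

\begin{proof}
We claim that the following hold whenever line~2 is reached:
\begin{itemize}
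\item[(a)] $(H,S)$ is an instance, with the same solutions as at the start of the call;
\item[(b)] $R$ is connected, $S\subseteq R$, and $|R|\le k$;
\item[(c)] $\partial R\subseteq\partial S$.
\end{itemize}
They hold when $R=S$. In an iteration, (c) shows that $w\in\partial S$, so $S+w$ is connected and $(H,S+w)$ is an instance. Line~5 preserves (b) and keeps $w$ in $\partial R$.

If line~8 is reached, then $|R|<k$ and $\partial R=\{w\}$. So $R$ is the component of $H-w$ containing $S$, and it is too small to contain a solution. Every solution therefore contains $w$, and line~8 preserves (a). It clearly preserves (b). It also preserves (c): since $\partial R=\{w\}$, each vertex of $\partial(R+w)$ is adjacent to $w$, and so lies in $\partial(S+w)$.

A call can end in three ways.
\begin{itemize}
\item At line~3, $R$ is the whole component containing $S$. By (a) and (b) it has exactly $k$ vertices, so it is the only solution.
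\item At line~9, $|S|=k-1$, so the solutions are the sets $S+u$ with $u\in\partial S$. By (a) there is at least one.
\item At line~7, $R$ is a solution avoiding $w$, so $(H-w,S)$ is an instance, as is $(H,S+w)$. Their solutions partition $\Sol(H,S)$.
\end{itemize}
Correctness follows by induction on $|V(H)\setminus S|$. Every internal node has two children and every leaf outputs a solution, which gives the bound on the number of calls.
\end{proof}

\begin{lemma}\label{l:time}
Let $(H,S)$ be an instance with $N$ solutions, where $H$ is a subgraph of $G$, and let $\delta=\min\{k,\Delta\}$. Algorithm~1 runs in $O(k\delta N)$ time and $O(n+m)$ space.
\end{lemma}

\begin{proof}
There are three costs.

\emph{The search.} In each call, mark the vertices of $R$ and put them in a queue as they join $R$. Read their adjacency lists one after another. Whenever line~3 or line~5 needs a vertex, resume reading from the previous position, skipping entries that point to $R$ or to the current $w$. Every entry already read points to $R+w$, and $w$ joins $R$ before it is replaced. Hence no entry has to be read again, and the lists run out exactly when the required vertex does not exist.

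Thus each entry is read at most once, and it leads from the final $R$ to the final $R+w$. Since $|R|\le k$, at most $k\delta$ entries are read. We then clear the marks in $O(k)$ time, before any recursive call. By Lemma~\ref{l:correct}, all searches together take $O(k\delta N)$ time.

\emph{Line 9.} Suppose that it outputs $t=|\partial S|$ solutions. Each vertex of $S$ has degree at most $\min\{\Delta,k+t\}\le\delta+t$. Scanning the lists of $S$ and printing the solutions therefore takes $O(k\delta+kt)$ time, which sums to $O(k\delta N)$.

\emph{Deleting and restoring $w$ in line 7.} Let $N'=|\Sol(H,S+w)|$ be the number of solutions of the first child. We claim that
\[
d_H(w)\le k+N'.
\]
We may assume $d_H(w)>k$. The vertex $w$ has at least $d_H(w)-|S|$ neighbors outside $S$. Adding $k-2-|S|\ge0$ of them to $S+w$ gives a connected $(k-1)$-set. Each of the remaining ones, of which there are at least $d_H(w)-k+2$, completes this set to a different solution. This proves the claim.

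Along a path from the root of the recursion tree, $S$ never shrinks, and it grows at each step to a first child. So each solution is counted in fewer than $k$ of the numbers $N'$, and all deletions together take $O(kN)$ time.

For the space bound, keep $S$ on one global stack. A suspended call then stores only $w$ and the height of that stack at its start. The recursion depth is at most $n$, and the deleted edges occupy $O(m)$ space.
\end{proof}

\subsection{Generating all $k$-graphlets}\label{s:all}

\begin{theorem}\label{t:v}
The $N$ $k$-graphlets of $G$ can be listed in $O(n+m+k\min\{k,\Delta\}\cdot N)$ time and $O(n+m)$ space. In particular, the amortized time is $O(k^2)$, and it is $O(k)$ if $\Delta=O(1)$.
\end{theorem}

\begin{proof}
Number the vertices $v_1,\dots,v_n$ in breadth-first order, so that each graph $G_i=G[\{v_1,\dots,v_i\}]$ is connected. For $i=n,n-1,\dots,k$, call $\Enum(G_i,\{v_i\})$ and then delete $v_i$. Each call is on an instance, because $G_i$ is connected and has at least $k$ vertices. Each $k$-graphlet is output exactly once, namely when $v_i$ is its highest-numbered vertex. The numbering and these deletions take $O(n+m)$ time, and Lemma~\ref{l:time} bounds the rest.
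\end{proof}

\section{Enumeration of edge $k$-graphlets and $k$-subtrees}

\subsection{Edge $k$-graphlets}

The line graph $L(G)$ has the edges of $G$ as its vertices, two of them being adjacent if they share an endpoint. Its $k$-graphlets are exactly the edge $k$-graphlets of $G$. We run the same algorithm on $L(G)$ without constructing it.

\begin{theorem}\label{t:e}
The $N$ edge $k$-graphlets of $G$ can be listed in $O(n+m+kN)$ time and $O(n+m)$ space.
\end{theorem}

\begin{proof}
Number the edges in the order in which a breadth-first search of $G$ first reads them. Every prefix is then connected in $L(G)$, so the loop of Section~\ref{s:all} applies. By Lemma~\ref{l:correct}, it lists each solution once and makes at most $2N$ calls. It remains to implement a call, in which $S$ and $R$ are now sets of edges and $w$ is an edge.

The set $\partial R$ consists of the edges outside $R$ that appear in the adjacency lists of the endpoints of $R$. So we run the search of Lemma~\ref{l:time} with these endpoints in the queue, inserting each only once. Every entry read is an edge of the final $R+w$, and an edge appears in only two lists. Hence at most $2(k+1)$ entries are read.

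Likewise, if line~9 outputs $t$ solutions, it reads at most $2(k+t)$ entries, since these are all edges of $S\cup\partial S$. Deleting $w$ from the line graph amounts to deleting one edge of $G$, in $O(1)$ time.

Each call thus takes $O(k)$ time, plus $O(k)$ for each solution it prints. The space is bounded as before, the recursion depth now being at most $m$.
\end{proof}

\subsection{Extension to $k$-subtrees}

A \emph{$k$-subtree} is a subgraph that is a tree with $k$ edges. The following bound, due to~\cite{FGR11} and also stated in~\cite{CGK24}, is not needed for the results above. To derive it we use the theorem of Gabow and Myers~\cite{GM78}: the $\tau$ spanning trees of a connected undirected graph with $p$ vertices and $q$ edges can be listed in $O(p+q+p\tau)$ time and $O(p+q)$ space.

\begin{theorem}\label{t:t}
The $N$ $k$-subtrees of $G$ can be listed in $O(n+m+kN)$ time and $O(n+m)$ space.
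\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{t:v} with order $k+1$, and list the spanning trees of each graphlet $C$ that it finds. This produces each $k$-subtree once. Let $e(C)$ and $\tau(C)$ be the numbers of edges and of spanning trees of $G[C]$, so that $\sum_C\tau(C)=N$. Each edge outside a fixed spanning tree can be exchanged into it to give a different tree, so $e(C)\le k+\tau(C)$. Listing the spanning trees therefore takes $O(kN)$ time overall. There are at most $N$ graphlets, hence at most $2N$ calls, and the deletions in line~7 take $O(kN)$ time as before.

The current graph $H$ is always an induced subgraph of $G$. At line~3, the lists of $R$ hold exactly the edges of $G[R]$. At line~9, the lists of $S$ hold only edges of the graphlets being output. Grouping these edges by their endpoint outside $S$, if any, yields each $G[C]$. So these lines take $O(\sum_C e(C))=O(kN)$ time in all.

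Finally, the search in a call takes $O(k+e(R))$ time, where $R$ has its final value. We assign to the call a graphlet $C$ with $e(R)\le e(C)+k$. At a leaf, take an output containing $R$. At an internal node, extend a spanning tree of $G[S]$ to one of $G[R]$, choose a leaf $x\notin S$ of this tree, and take $C=R-x+w$. This is a solution of the first child. In either case the search takes $O(k+\tau(C))$ time. A graphlet is assigned only to the leaf that outputs it and to ancestors of that leaf at which the path goes to the first child, hence at most $k+1$ times. The searches thus take $O(kN)$ time in total.
\end{proof}

\section{Conclusions and Future Work}

The bounds of~\cite{CGK24} for vertex and edge graphlets follow from one recursion, in which a failed search is continued instead of restarted. The two bounds differ because a search that collects $k$ edges reads $O(k)$ list entries, whereas one that collects $k$ vertices may read $\Theta(k^2)$. Conte et al.\ ask whether $O(k)$ amortized time is possible for $k$-graphlets in all graphs, and we do not settle this here. In the analysis of Algorithm~1, deletions and printing already meet that bound, so the only excess comes from reading edges between vertices that have already been found.

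\end{document}
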